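# Exact critical exponents for laser multiple filamentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard propagation model of laser multiple filamentation undergoes a sharp percolation transition under weak independent input noise. For a family of weakly modulated random beams with short-range correlations, we solve this transition exactly and obtain its seven critical exponents. They take the values of ordinary two-dimensional percolation for one ensemble, and five of them vary continuously across the family. The propagation equation therefore does not determine a universality class of its own.

---

Critical exponents describe an infinite system, while measurements and simulations concern finite ones. A departure from known exponents may thus signal a new universality class, a finite-size effect, or a property of the disorder. Exactly solvable cases help to tell these apart.

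Nonlinear optics offers an example. A laser beam far above the critical power for self-focusing breaks into many filaments, and its bright region splits into islands. Ettoumi, Kasparian and Wolf [1] interpreted this splitting as a phase transition. From finite-size scaling of 92 simulated beams they estimated seven exponents, including $\nu=1.6\pm0.1$, and proposed a new universality class. Later work introduced a spin-glass description [2], observed a gas–solid transition of filaments [3], and studied percolation in coupled lasers [4]. These studies are experimental or numerical. To our knowledge, neither the existence of the transition nor any of its exponents has been derived from the propagation equation.

Here we do both, for infinite beams and with the full nonlinearity. We prove that weak independent noise gives a sharp transition. We then show that every monotone bond percolation process on the square lattice is realized exactly by a suitable beam. This yields exact exponents, and shows that they depend on the input statistics. The proofs follow the main text.

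We use the model of Ref. [1], with the intensity $I=|u|^2$ measured in units of the dimensionless incident intensity $I_0$:

$$
i\partial_z u+\Delta u+|u|^2u-\kappa_1|u|^{2K}u+i\kappa_2|u|^{2K-2}u=0,\qquad x\in\mathbb R^2. \tag{1}
$$

Here $K\ge3$ is an integer ($K=8$ in air), $\kappa_1=I_0^{K-1}$ describes plasma defocusing, and $\kappa_2\propto I_0^{K-2}$ describes multiphoton absorption. A point is *lit* if $I$ exceeds a threshold $I_{\rm th}$. The filling factor $p(z)$ is the mean lit fraction of the plane.

We perturb two kinds of reference solutions $\bar u$, of intensity $\bar I$. Each disconnects at a distance $z_*>0$. All statements concern $0\le z\le z_1$, for a fixed $z_1$ slightly larger than $z_*$.

The *flat beam* has $\bar u(x,0)=1$, $\kappa_2>0$ and $0<I_{\rm th}<1$. As in Ref. [1], we coarse-grain it on square bins. A bin is active when its lit fraction exceeds a fixed number in $(0,1)$, and neighboring active bins form clusters.

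A *seeded beam* carries a periodic modulation, in the spirit of experiments that organize filaments by shaping the input [5]. It is an analytic solution (continuous in the space $X$ defined below) that is $2\pi$-periodic, has the symmetries of the square, and satisfies:

1. The critical points of $\bar I(\cdot,z_*)$ are nondegenerate and are exactly the points of $\pi\mathbb Z^2$. They are peaks at the vertices of the lattice $2\pi\mathbb Z^2$, minima at its face centers, and saddles of height $I_{\rm th}$ at the midpoints $x_e$ of its edges.
2. $\partial_z\bar I<0$ on the contour $\bar I(\cdot,z_*)=I_{\rm th}$.
3. The edges are lit for $z<z_*$.

Its clusters are the connected components of the lit set, without coarse-graining. The lit bridge between two neighboring peaks is called a *link*.

**Proposition.** *Seeded beams exist for all $\kappa_1,\kappa_2\ge0$ and $I_{\rm th}>0$, with arbitrarily bright peaks. They also grow from nearly flat inputs by modulational instability. Namely, let $I_{\rm th}=1-h$, and take $h$, then $a$, then $I_0$ small enough. There is a seeded beam with input*

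$$
1+a(1+i)(\cos x_1+\cos x_2)+O(a^2),
$$

*for which $z_*=\ln\frac{\sqrt h}{2a}+O(\sqrt h)$ and $p(z_*)=\frac12+O(h\ln\frac1h)$.*

Our first result concerns noise drawn independently on a mesh and then smoothed:

$$
u(x,0)=\bar u(x,0)+\varepsilon\sum_j(\omega_j+i\omega_j')\,e^{-|x-y_j|^2/\ell^2}. \tag{2}
$$

The $\omega_j,\omega'_j$ are independent and uniform on $[-1,1]$. The points $y_j$ form a square mesh that subdivides the lattice of bins or peaks. Let $\theta_n(z)$ be the probability that the cluster of the origin extends to $n$ lattice spacings, and let $P_\infty=\lim_n\theta_n$.

**Theorem 1.** *Take a flat or seeded beam and any $\ell>0$. For a fine enough mesh and small enough $\varepsilon>0$, there is a critical distance $z_c=z_*+O(\varepsilon)$ with the following properties.*

*(a) For $z<z_c$, $P_\infty(z)>0$. Near $z_c$, $P_\infty(z)\ge c\,(z_c-z)/\ln^2(z_c-z)$.*

*(b) For $z>z_c$, $\theta_n(z)\le\exp[-c(z)\,n/\ln^2n]$ for large $n$, with $c(z)>0$.*

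*(c) $\theta_n(z_c)\ge c/n$. The mean cluster size is finite for $z>z_c$ and diverges as $z\downarrow z_c$.*

To obtain exponents, we control the distance at which each link breaks.

**Theorem 2.** *For every seeded beam there are $\varepsilon_0,c,C>0$ with the following property. For each family $t=(t_e)$ with $|t_e|\le\varepsilon_0$, there is an input $u_0[t]$, within $C\sup_e|t_e|$ of $\bar u(\cdot,0)$, for which every link $e$ breaks exactly at $z_*+t_e$. The map $t\mapsto u_0[t]$ commutes with lattice translations, and*

$$
|u_0[t](x)-u_0[t'](x)|\le C\sum_e e^{-c|x-x_e|}\,|t_e-t'_e|. \tag{3}
$$

Now fix $\lambda>0$ and $0<\varepsilon\le\varepsilon_0$. Attach independent variables $\tau_v$ to the peaks, with

$$
\mathbb P(\tau_v>s)=\tfrac12-\tfrac12\,\mathrm{sgn}(s)\,|s/\varepsilon|^\lambda,\qquad |s|\le\varepsilon. \tag{4}
$$

Set $t_e=\tau_v$ on the two links leaving $v$ to the east and to the north. The case $\lambda=1$ is uniform noise. By Eq. (3), the input $u_0[t]$ has exponentially decaying correlations for every $\lambda$.

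Let $\mathcal C$ be the cluster of the peak at the origin, and $|\mathcal C|$ its area. Let $g(v)$ be the probability that $\mathcal C$ is finite and contains the peak $v$. Define

$$
S=\mathbb E\big[|\mathcal C|;\,|\mathcal C|<\infty\big],\qquad s_{\max}=\frac{\mathbb E\big[|\mathcal C|^2;\,|\mathcal C|<\infty\big]}{S},\qquad \xi^2=\frac{\sum_v|v|^2g(v)}{\sum_vg(v)}.
$$

We write $\approx$ when the ratio of logarithms tends to 1. The exponents are defined by

$$
P_\infty\approx(p-p_c)^\beta,\quad S\approx|p-p_c|^{-\gamma},\quad \xi\approx|p-p_c|^{-\nu},\quad s_{\max}\approx|p-p_c|^{-1/\sigma},
$$

and, at $p_c$, by $g(v)\approx|v|^{-\eta}$ and $\mathbb P(|\mathcal C|\ge s)\approx s^{-1/\delta}$. As in Ref. [1], $\alpha$ stands for $2-2\nu$.

**Theorem 3.** *In the ensemble (4), the transition occurs exactly at $z_*$. With $p_c=p(z_*)$, all these exponents exist and take the values of Table I.*

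| Exponent | Exact, $\lambda=1$ | Exact, any $\lambda$ | Exact, $\lambda=6/5$ | Simulation [1] |
|---|---|---|---|---|
| $\beta$ | $5/36$ | $5\lambda/36$ | $0.167$ | $0.13\pm0.02$ |
| $\gamma$ | $43/18$ | $43\lambda/18$ | $2.87$ | $3.0\pm0.3$ |
| $\nu$ | $4/3$ | $4\lambda/3$ | $1.6$ | $1.6\pm0.1$ |
| $\sigma$ | $36/91$ | $36/(91\lambda)$ | $0.330$ | $0.33\pm0.02$ |
| $\alpha$ | $-2/3$ | $2-8\lambda/3$ | $-1.2$ | $-1.2\pm0.2$ |
| $\eta$ | $5/24$ | $5/24$ | $0.208$ | $0.09\pm0.29$ |
| $\delta$ | $91/5$ | $91/5$ | $18.2$ | $24.9\pm6.5$ |

*Table I. Exact exponents of Eq. (1) in the ensembles (4), and the estimates of Ref. [1]. The column $\lambda=1$ is that of uncorrelated percolation.*

The dependence on $\lambda$ resembles Fisher renormalization [6]: the density of intact links is a singular function of the filling factor. If long-range input correlations are allowed, $\eta$ can change too, since $t_e=\pm\varepsilon$ can encode any bond model. For the nearly flat beams of the Proposition, $p_c\to1/2$ as $\varepsilon\to0$ and then $h\to0$. The values reported in Ref. [1] are $0.48\pm0.01$ and $0.5\pm0.1$.

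The percolation values also occur for noise that is added linearly, with strictly independent coefficients.

**Corollary.** *For every seeded beam there is an exponentially localized profile $\Phi$ such that, for small $\varepsilon$, the input $\bar u(x,0)+\sum_v\tau_v\Phi(x-v)$ has the following properties.*

*(a) If the $\tau_v$ are uniform on $[-\varepsilon,\varepsilon]$, the set of intact links at distance $z$ lies between those of the ensemble $\lambda=1$ at distances $z\pm C\varepsilon^2$.*

*(b) If $\tau_v=\pm\varepsilon$ with probabilities $q$ and $1-q$, then at each $z$ with $|z-z_*|\le\varepsilon/2$ there is a transition at $q=1/2$. Its exponents, with $q$ in place of $p$, are exactly those of percolation. This survives any further input perturbation of $X$-norm at most $c\varepsilon$.*

These results bear on both arguments given in Ref. [1] for a new class. The first was the set of exponents. For $\lambda=6/5$, all seven lie within two quoted error bars of the reported values, although the critical pattern is exactly ordinary percolation. We do not claim that this mechanism operates in those simulations. Their fitted ratios $\beta/\nu$ and $\gamma/\nu$ remain about 2.4 error bars from ours.

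The second argument was a peak in the cluster size distribution at the size of one filament. In our ensembles, one intensity peak in eight is isolated at criticality, and these islands have nearly equal areas. This feature is therefore compatible with percolation exponents.

The scope of the results should be kept in mind. They concern weak noise, and do not cover the 10% noise simulated in Ref. [1]. In the flat beam, the threshold is crossed through absorption, whereas in the nearly flat seeded beams it is crossed through self-focusing. The exact exponents require designed inputs. For the generic noise (2) we establish the transition, but its exponents remain open.

In conclusion, the filamentation model has a sharp critical point, and it has exactly solvable ensembles. For a fixed medium and threshold, its exponents vary with the input noise, even when that noise is arbitrarily weak and short-ranged. Any assignment of a universality class must therefore specify the statistics of the beam.

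## Propagation of infinite beams

Below, $c$ and $C$ are positive constants that may change from line to line.

We work in an analytic modulation space, following Refs. [7,8]. Let $\chi$ be smooth, even and compactly supported, with $\sum_{k\in\mathbb Z^2}\chi(\cdot-k)=1$. With $D=-i\nabla$, let $X_\rho$ be the space with norm

$$
\|u\|_\rho=\sum_{k\in\mathbb Z^2} e^{\rho|k|}\,\|\chi(D-k)u\|_\infty ,
$$

and set $X=X_1$. These norms are translation invariant, and for $\rho>0$ they bound every derivative of $u$. The product of blocks $k$ and $k'$ has frequencies within a bounded distance of $k+k'$. Hence $X_\rho$ is a Banach algebra, closed under conjugation. An imaginary shift of $x$ shows that every bounded holomorphic function on $|\mathrm{Im}\,x|\le2$ belongs to $X$.

For $\mu\in\mathbb R^2$, let $U_\mu(z)=\exp[-iz(D+i\mu)^2]$. On block $k$, this operator is the product of a translation, a scalar of modulus $e^{2z\mu\cdot k}$, and convolution with an integrable kernel independent of $k$. For bounded $z$ and $\mu$, therefore,

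$$
\|U_\mu(z)u\|_{\rho-2|\mu||z|}\le C\|u\|_\rho. \tag{5}
$$

In particular, $e^{iz\Delta}$ is a strongly continuous group on $X$. The nonlinearity in Eq. (1) is a polynomial in $u$ and its conjugate. By Picard iteration and Gronwall's lemma, every datum close to $\bar u(\cdot,z_0)$ in $X$, at any $z_0\in[0,z_1]$, gives a unique solution in $C([0,z_1];X)$. This solution depends smoothly on the datum, both forward and backward in $z$.

**Lemma.** *Let $\phi$ be entire, with Gaussian decay in $|\mathrm{Im}\,x|\le2$, and let the $y_j$ be distinct points of a lattice. Suppose two solutions close to $\bar u$ differ at $z_0$ by $V\sum_jd_j\phi(x-y_j)$, with $V\in X$ fixed and $(d_j)$ bounded. Then, for some $\mu_0>0$ and all spatial derivatives $\partial$ of order 0 to 3,*

$$
|\partial(u-u')(x,z)|\le C\sum_j|d_j|\,e^{-\mu_0|x-y_j|},\qquad 0\le z\le z_1. \tag{6}
$$

*Proof.* The difference $w=u-u'$ solves the real-linear equation $\partial_zw=i\Delta w+V_1w+V_2w^*$, with $V_1,V_2$ bounded in $X$. Translate the observation point to 0, and split the datum according to the quadrant containing $y_j$.

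For each quadrant, choose $\mu=\mu_0(\pm1,\pm1)$ so that $\mu\cdot y_j\le-\mu_0|y_j|$. Take $\mu_0$ so small that $2|\mu|z_1\le1/2$. After multiplication by $e^{\mu\cdot x}$, this part of the datum has $X$-norm at most $M=C\sum_j|d_j|e^{-\mu_0|y_j|}$.

The weight commutes with the potentials and with conjugation. Also $e^{\mu\cdot x}e^{iz\Delta}=U_\mu(z)e^{\mu\cdot x}$, as one checks by testing against Gaussians. The $n$th term of the Dyson series contains $n+1$ propagators of total length $|z-z_0|$. By Eq. (5), its weighted $X_{1/2}$-norm is at most $C^{n+1}M/n!$. Summing over $n$ and evaluating at 0 gives Eq. (6). ∎

The same proof applies to the linearized equation.

## Construction of seeded beams

We prove the Proposition. Let $f=\cos x_1+\cos x_2$.

For arbitrary parameters and any $B>0$, prescribe

$$
\bar u(\cdot,z_*)=\sqrt{I_{\rm th}}\;e^{Bf/2+i\Theta},\qquad\Theta=f^2+\cos x_1\cos x_2.
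$$

Condition 1 is immediate. Equation (1) gives $\partial_z\bar I=-2\nabla\cdot(\bar I\nabla\Theta)-2\kappa_2\bar I^K$. On the contour $f=0$,

$$
\nabla f\cdot\nabla\Theta=0,\qquad \Delta\Theta=4\sin^2x_1+2\cos^2x_1>0,
$$

which proves condition 2. Propagating backward over a short distance gives an input that satisfies condition 3. The peak intensity is $I_{\rm th}e^{2B}$.

For nearly flat inputs, first set $\kappa_1=\kappa_2=0$ and write $\bar u=e^{iz}(1+P+iQ)$. Then

$$
\begin{aligned}
\partial_zP&=-\Delta Q-2PQ-Q(P^2+Q^2),\\
\partial_zQ&=(\Delta+2)P+3P^2+Q^2+P(P^2+Q^2).
\end{aligned}
$$

We seek a symmetric periodic solution $(P,Q)=\sum_{n\ge1}A^nw_n$, where $A=ae^z$ and $w_1=(f,f)$.

Let $L$ be the linear part of the system. On a Fourier mode with $|k|^2=s$, the matrix $n-L$ has determinant $n^2-1+(s-1)^2$ and entries $O(n+s)$. Its inverse is thus bounded uniformly in $n\ge2$ and $k$. The equations for the $w_n$ with $n\ge2$ then form a contraction in the algebra with norm $\sum_{n,k}A_0^ne^{|k|}|\hat w_n(k)|$, provided $A_0$ is small. So the series converges in $X$ for $A\le A_0$.

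Substitution gives $w_2=(f^2-2,\ f^2+2\cos x_1\cos x_2)$. Hence

$$
\bar I=1+2Af+4A^2(f^2-1)+O(A^3), \tag{7}
$$

and this expansion may be differentiated in $A$ and $x$.

The function $(\bar I-1)/(2A)$ is $C^2$-close to $f$, and symmetry fixes its critical points on $\pi\mathbb Z^2$. Its minimum along each edge is therefore at the saddle. The saddle height $1-4A^2+O(A^3)$ decreases strictly, and it equals $1-h$ at $A_*=\frac12\sqrt h+O(h)$. This proves conditions 1 and 3, and the formula for $z_*$.

On the critical contour, $f=O(A_*)$. There,

$$
\partial_z\bar I=(\bar I-1)+4A_*^2(f^2-1)+O(A_*^3)=-2h+O(h^{3/2})<0,
$$

which is condition 2.

At $z_*$ we also have $\bar I-I_{\rm th}=2A_*f(1+2A_*f)+O(A_*^3)$. The lit set thus agrees with $\{f>0\}$ outside the set $\{|f|\le Ch\}$, whose area fraction is $O(h\ln\frac1h)$.

Finally, the saddle crosses the threshold transversally, and the solution depends continuously on $\kappa_1,\kappa_2$. All these properties therefore persist, with the same input, for small $I_0$. ∎

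## Pattern analysis

**Seeded beams.** Take $z$ in a short fixed interval $J=[2z_*-z_1,z_1]$, and $u$ close to $\bar u$. Then $I(\cdot,z)$ is uniformly $C^2$-close to $\bar I(\cdot,z_*)$. It has one nondegenerate critical point near each point of $\pi\mathbb Z^2$, and no others.

A diffeomorphism $C^2$-close to the identity moves these points back to $\pi\mathbb Z^2$. In the new coordinates, $I$ decreases strictly along each segment from a peak to an adjacent saddle, and from a saddle to an adjacent minimum. Indeed, for $\bar I$ these segments lie on symmetry axes, contain no other critical point, and have nonzero second derivatives at their ends.

Call *cell* the closed square centered on a peak, with minima at its corners. Each component of the lit part of a cell contains a local maximum of $I$ relative to that cell. On the boundary, such a point would have to be a saddle, which is impossible because $I$ increases from the saddle toward the peak. So the point is the peak, and the lit part of each cell is connected. Two adjacent cells share a lit point exactly when their common saddle is lit.

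*The clusters are therefore those of a bond percolation on the peaks, and a cluster of $n$ peaks has area between $cn$ and $Cn$.*

Let $G_e(z)$ be the height of saddle $e$. Its derivative $\partial_zG_e$ is the value of $\partial_zI$ at the saddle, so $\partial_zG_e\le-c$. The link is thus intact exactly for $z<Z_e$, where $G_e(Z_e)=I_{\rm th}$. Before $J$, all edges remain lit, by condition 3 and compactness.

By the implicit function theorem, $Z_e$ is a $C^1$ function of the datum in $X$. The saddle position, $G_e$, $\partial_zG_e$ and $Z_e$ are also Lipschitz with respect to the $C^2$ norm of $u$ near $x_e$, taken uniformly over $J$. Here Eq. (1) is used to express $\partial_zI$. *Their variations therefore obey the bound (6), with $x=x_e$.*

By condition 2, $-C\le\partial_zI\le-c$ wherever $I$ is near $I_{\rm th}$. For $z<z'$ in $J$, the set that darkens between $z$ and $z'$ lies between two bands $\{I_{\rm th}<I(\cdot,z)\le I_{\rm th}+s\}$, with $s$ comparable to $z'-z$. Since the saddles are nondegenerate, such a band has area per period between $cs$ and $Cs\ln(1/s)$. Hence

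$$
c\,(z'-z)\le p(z)-p(z')\le C\,(z'-z)\ln\frac1{z'-z}. \tag{8}
$$

**Flat beam.** Here $\partial_z\bar I=-2\kappa_2\bar I^K$, so $\bar I$ reaches $I_{\rm th}$ at a finite $z_*$. For nearby solutions, $\partial_zI\le-c$ everywhere. Each point darkens at a distance $Z(x)$, which is $C^1$ in the datum and whose variations obey Eq. (6).

A bin $e$ is active exactly for $z<Z_e$, where $Z_e$ is a quantile of $Z(x)$ over the bin. Quantiles are monotone and commute with adding constants. The variations of $Z_e$ therefore obey Eq. (6) as well, with $x$ at the bin center.

## Realization of prescribed transitions

We prove Theorem 2 by choosing the field at $z_*$ and propagating it backward. Backward propagation of filamenting pulses was studied numerically in Ref. [9]. Let

$$
b(x)=e^{-|x|^2}\Big(\frac{\sin x_1}{x_1}\Big)^2\Big(\frac{\sin x_2}{x_2}\Big)^2.
$$

This entire function equals 1 at the origin and 0 at the other points of $\pi\mathbb Z^2$. Its gradient vanishes at all of them. For a small bounded real sequence $d$, prescribe

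$$
u(x,z_*)=\bar u(x,z_*)\Big[1+\sum_ed_e\,b(x-x_e)\Big].
$$

The perturbation has $X$-norm $O(\|d\|_\infty)$. At $z_*$ the saddles stay at the points $x_e$, with heights exactly $I_{\rm th}(1+d_e)^2$. Thus $Z_e=z_*+t_e$ is equivalent to

$$
d_e=\Gamma_e(d,t):=\Big[1-\frac1{I_{\rm th}}\int_0^{t_e}\partial_zG_e(z_*+s;d)\,ds\Big]^{1/2}-1. \tag{9}
$$

We have $|\Gamma_e|\le C|t_e|$. The bound (6) for $\partial_zG_e$ gives

$$
|\Gamma_e(d,t)-\Gamma_e(d',t')|\le C|t_e-t_e'|+C\varepsilon_0\sum_{e'}e^{-\mu_0|x_e-x_{e'}|}\,|d_{e'}-d'_{e'}|. \tag{10}
$$

For small $\varepsilon_0$, the map $\Gamma(\cdot,t)$ is a contraction of a small ball of $\ell^\infty$. Its fixed point is $O(\|t\|_\infty)$ and, being unique, commutes with translations. Define $u_0[t]$ as the corresponding solution at $z=0$.

Apply Eq. (10) to two fixed points, multiply by $e^{-\mu_0|x-x_e|/2}$, and sum over $e$. For small $\varepsilon_0$ the last term is absorbed into the left side, leaving

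$$
\sum_ee^{-\mu_0|x-x_e|/2}|d_e-d'_e|\le C\sum_ee^{-\mu_0|x-x_e|/2}|t_e-t'_e|.
$$

The Lemma, with $z_0=z_*$, now gives Eq. (3). ∎

## Critical exponents

We use the following known results for independent site percolation of density $q$ on the triangular lattice, with areas replaced by numbers of sites. The threshold is $q=1/2$, where all clusters are finite. As $q\to1/2$ (from above for $P_\infty$),

$$
P_\infty\approx(q-\tfrac12)^{5/36},\quad S\approx|q-\tfrac12|^{-43/18},\quad\xi\approx|q-\tfrac12|^{-4/3},\quad s_{\max}\approx|q-\tfrac12|^{-91/36}. \tag{11}
$$

At $q=1/2$, $g(v)\approx|v|^{-5/24}$ and $\mathbb P(|\mathcal C|\ge s)\approx s^{-5/91}$. These results are due to Smirnov and Werner [10] and Lawler, Schramm and Werner [11], combined with Kesten's scaling relations [12].

*Proof of Theorem 3.* We use the standard representation of sites by triangles. Let $\mathbf e_1,\mathbf e_2$ generate the lattice of peaks. Call $v$ *open* if $z<z_*+\tau_v$. These events are independent, with probability $q$ given by

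$$
q-\tfrac12=\tfrac12\,\mathrm{sgn}(z_*-z)\,\big|(z-z_*)/\varepsilon\big|^\lambda. \tag{12}
$$

By Theorem 2, an open $v$ joins the three peaks of $T_v=\{v,v+\mathbf e_1,v+\mathbf e_2\}$, and there are no other links. Two distinct triples $T_v,T_{v'}$ meet exactly when

$$
v-v'\in\{\pm\mathbf e_1,\ \pm\mathbf e_2,\ \pm(\mathbf e_1-\mathbf e_2)\}.
$$

This is the adjacency of the triangular lattice.

The origin belongs to the triples of the mutually adjacent sites $0,-\mathbf e_1,-\mathbf e_2$. If all three are closed, its peak is isolated. At $z_*$ this has probability $1/8$. Otherwise, exactly one open site cluster $W$ meets these sites, and the peaks of $\mathcal C$ are $\bigcup_{v\in W}T_v$. Their number lies between $|W|$ and $3|W|$.

Consequently, near $q=1/2$, the quantities $P_\infty$, $S$, $s_{\max}$ and $\xi$ are within constant factors of their triangular-lattice counterparts. The size tails compare in the same way, after rescaling $s$ by a constant. For $v\ne0$, $g(v)$ is at least the triangular two-point function at $v$, and at most the sum of nine such functions at points $v+O(1)$.

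Finally, Eqs. (8) and (12) give $|q-\frac12|\approx|p-p_c|^\lambda$. Substituting in Eq. (11) yields Table I. ∎

*Proof of the Corollary.* For $|t_e|\le\varepsilon$, Eq. (9) gives $d_e=\zeta t_e+O(\varepsilon^2)$, where $\zeta=|\partial_z\bar I(x_e,z_*)|/(2I_{\rm th})$. The backward flow is smooth, so in $X$

$$
u_0[t]=\bar u(\cdot,0)+\sum_et_e\Phi_e+O(\varepsilon^2).
$$

Here $\Phi_e$ is the image of $\zeta\,\bar u(\cdot,z_*)\,b(\cdot-x_e)$ under the linearized backward flow. The linearized form of the Lemma shows that $\Phi_e$ is exponentially localized, and that this flow commutes with the sum.

Let $\Phi$ be the sum of the profiles of the east and north links of the origin. Since $Z_e$ is Lipschitz in the input, dropping the remainder gives $Z_e=z_*+t_e+O(\varepsilon^2)$, uniformly in $e$. This proves (a).

In case (b), the error stays below $\varepsilon/2$ even after a further perturbation of norm $c\varepsilon$. For $|z-z_*|\le\varepsilon/2$, link $e$ is then intact exactly when $t_e=+\varepsilon$. The comparison with Eq. (11) applies unchanged. ∎

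## Sharpness of the transition

We prove Theorem 1 by the exploration method of Duminil-Copin, Raoufi and Tassion [13]. Related comparisons between influences and derivatives were developed for Gaussian fields in Refs. [14,15], the latter without positive association. Here the $Z_e$ are nonlinear functions of the noise with infinite range, and they need not be monotone in it.

Relabel all the real noise variables as $\omega_j$, and call $e$ *open* if $z<Z_e$. This defines a percolation model for all real $z$. Constants may now depend on $\varepsilon$. By the pattern analysis,

$$
|Z_e(\omega)-Z_e(\omega')|\le C\sum_je^{-\mu_0|x_e-y_j|}\,|\omega_j-\omega'_j|. \tag{13}
$$

**Bounded density.** Some periodic perturbation of the reference input increases all $Z_e$, or all $Z(x)$, at a positive rate. For the flat beam, take a positive constant. For a seeded beam, take the image of $\bar u(\cdot,z_*)$ under the linearized backward flow.

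This perturbation is a limit in $X$ of trigonometric polynomials. By Poisson summation, each $e^{ik\cdot x}$ is a limit in $X$ of multiples of $\sum_je^{ik\cdot y_j}e^{-|x-y_j|^2/\ell^2}$ as the mesh is refined. For a fine mesh, some bounded noise direction therefore has a positive rate too.

By Eq. (6), we may truncate this direction to finite support and keep a positive rate for a given link, or throughout a given bin. By continuity of the derivative, the rate stays bounded below for all $\omega$ when $\varepsilon$ is small. Integrating along lines in this direction shows that $Z_e$ has a bounded density. Translation invariance makes the bound uniform in $e$.

**Influences.** Let $B_n$ be the box of radius $n$ lattice spacings. Let $Y_n$ be the maximum, over lattice paths from 0 to $\partial B_n$ in $B_n$, of the smallest $Z_e$ on the path. Then $\theta_n(z)=\mathbb P(Y_n>z)$.

The variable $Y_n$ always equals one of finitely many $Z_e$, so $\theta_n$ is Lipschitz. Two Lipschitz functions have equal derivatives almost everywhere on the set where they coincide. Equation (13) thus gives $\sum_j|\partial_jY_n|\le C$ almost surely.

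Let $\mathrm{Inf}_j(z)$ be the probability that resampling $\omega_j$ changes the indicator of $\{Y_n>z\}$. For any interval $\mathcal U$, integration in $\omega_j$ gives

$$
\int_{\mathcal U}\mathrm{Inf}_j(z)\,dz\le2\,\mathbb E\big[\mathbf 1_{\mathcal U}(Y_n)\,|\partial_jY_n|\big].
$$

Summing over $j$, we find $\sum_j\mathrm{Inf}_j(z)\le-C\theta_n'(z)$ for almost every $z$.

**Exploration.** We use the OSSS inequality [16], in the form stated in Ref. [13]. If an almost surely terminating algorithm determines an event by revealing independent variables, then the variance of its indicator is at most $\sum_j\mathrm{Rev}_j\,\mathrm{Inf}_j$. Here $\mathrm{Rev}_j$ is the probability that $\omega_j$ is revealed.

To decide whether $e$ is open, reveal the noise in growing discs around $x_e$ until Eq. (13) fixes the sign of $Z_e-z$. Going beyond radius $r$ requires $|Z_e-z|\le Ce^{-cr}$. By the density bound, this has probability at most $Ce^{-cr}$.

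Choose $k$ uniformly in $\{1,\dots,n\}$ and explore the clusters of $\partial B_k$ inside $B_n$. This determines whether $Y_n>z$. An element is examined only if a site within one spacing of it lies on $\partial B_k$ or is connected to it. Averaged over $k$, this has probability at most $Cm_n$, where

$$
m_n=\frac1n\sum_{k=0}^{n-1}\theta_k,\qquad\theta_0=1.
$$

With $H(s)=s\ln^2(1/s)$, it follows for small $m_n$ that

$$
\mathrm{Rev}_j\le C\sum_e\min\big(m_n,\,e^{-c|x_e-y_j|}\big)\le CH(m_n).
$$

Since $\theta_n\le m_n$, the OSSS inequality gives, whenever $m_n$ is small,

$$
-\theta_n'\ge c\,\theta_n/H(m_n). \tag{14}
$$

**Iteration.** The average $m_n(z)$ is nonincreasing in both $n$ and $z$. Suppose $m_N(z)\le s$, with $s$ small. By Eq. (14), $\theta_N\le s/4$ at the distance $z+CH(s)$. At that distance,

$$
m_{4N}\le\tfrac14m_N+\tfrac34\theta_N\le s/2.
$$

We repeat this step and use $\sum_iH(2^{-i}s)\le CH(s)$. This gives $m_n=O(n^{-1/2})$ at the distance $z+C'H(s)$.

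At any larger distance, Eq. (14) then yields $\theta_n\le\exp(-c\sqrt n/\ln^2n)$, and hence $m_n=O(1/n)$. One more application gives $\theta_n\le\exp(-cn/\ln^2n)$ at every distance beyond $z+C'H(s)$.

Set $z_c=\inf\{z:P_\infty(z)=0\}$. All $Z_e$ equal $z_*+O(\varepsilon)$, so $z_c$ does too. Note that $m_N(z)\to P_\infty(z)$ as $N\to\infty$. For $z>z_c$ we may take $s$ arbitrarily small, which proves (b). For $z<z_c$ with $P_\infty(z)$ small, we get $z_c-z\le C'H(2P_\infty(z))$, which proves (a).

**Critical point.** Let $\Pi_L(z)$ be the probability that $\partial B_L$ is connected to $\partial B_{2L}$. Setting the noise to zero beyond $L$ spacings from $e$ changes $Z_e$ by at most $r_L=Ce^{-cL}$.

A crossing at scale $10L$ crosses two annuli of scale $L$, centered at points of the $L$-spaced sublattice on $\partial B_{10L}$ and $\partial B_{20L}$. There are boundedly many choices of centers. After truncation, the two crossings are independent. Hence

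$$
\Pi_{10L}(z+2r_L)\le C_1\Pi_L(z)^2.
$$

Let $R_L=2\sum_{i\ge0}r_{10^iL}$. If $C_1\Pi_L(z)\le1/2$, iteration gives $P_\infty(z+R_L)=0$. Therefore $\Pi_L(z_c-2R_L)>1/(2C_1)$.

By the density bound, moving to $z_c$ changes this probability by at most $CL^2R_L$, which tends to 0. So $\Pi_L(z_c)\ge c$ for large $L$. A union bound over $\partial B_L$ gives $\theta_L(z_c)\ge c/L$.

For $z>z_c$, the mean cluster size is finite by (b), and it is at least $c\sum_n\theta_n(z)$. By monotone convergence it diverges as $z\downarrow z_c$. This proves (c). ∎
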